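\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\git}{/\!\!/}

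\begin{document}
\title[Partial desingularization in positive characteristic]{Partial desingularization of quotients in positive characteristic is equivalent to equivariant resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group $G$ act on a smooth variety $X$ with a good quotient and a stable point. A partial desingularization is a smooth birational model of $X$ on which $G$ acts properly, with quotient proper over that of $X$. In characteristic $0$ Kirwan's blowups produce one, with no appeal to Hironaka's theorem. We prove that in characteristic $p$ the existence of projective partial desingularizations is equivalent to equivariant resolution of singularities for proper actions. In particular it implies resolution of singularities for all varieties. The main technical result attaches to a divisor $V$ in a smooth variety a smooth $\GL_3$-variety ($\GL_4$ if $p=2$), from any partial desingularization of which a resolution of $V$ can be extracted. The same construction shows that over imperfect fields partial desingularizations need not exist.
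\end{abstract}

\maketitle

\section{Introduction}

The quotient of a smooth variety by a reductive group can be badly singular at the images of points with infinite stabilizer. For complex projective varieties, Kirwan \cite{Kir} removed these points by repeatedly blowing up the locus with the largest stabilizers and discarding the points that become unstable. Reichstein \cite{Rei} described the discarded points for a general smooth center. The outcome is a smooth variety with a proper action, whose quotient is proper and birational over the original one.

Edidin and More \cite{EM} asked for such a model for an arbitrary smooth $G$-variety with a good quotient, and they constructed one for toric Artin stacks. Edidin and Rydh \cite{ER} then solved the problem for all stacks with stable good moduli spaces. Their theorem holds in every characteristic, and it does not use resolution of singularities, because the centers are smooth to begin with. It does require the stabilizers of closed orbits to be linearly reductive. In characteristic $p$ this is a severe restriction, which excludes even an action of $\SL_2$ with a fixed point. A quotient in the sense of geometric invariant theory is then only an adequate moduli space \cite{Alp}.

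One might hope to remove the restriction by choosing better centers, since the variety is already smooth and finite stabilizers of any kind are allowed in the answer. Our main result (Theorem \ref{thm.main}) determines exactly how hard this is. Over an algebraically closed field of characteristic $p$, and for actions with quasi-projective quotients, the following statements are equivalent.
\begin{enumerate}
\item Every smooth variety with a reductive group action, a good quotient and a stable point has a projective partial desingularization.
\item Every variety with a proper action of a reductive group has an equivariant projective resolution of singularities.
\end{enumerate}
For the trivial group, (2) is resolution of singularities in characteristic $p$. This is known in dimension at most three \cite{CP}; we do not decide whether (1) and (2) hold in general. Note that (1) asks for very little. The model need not be canonical, need not be obtained by blowing up, and need not agree with the given variety over the stable locus. It is, however, required to be a variety. In the language of stacks, we treat representable modifications only.

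The main technical result is Theorem \ref{thm.technical}. To a prime divisor $V$ in a smooth variety $S$ we attach a smooth variety $X(S,V)$ with an action of $\GL_3$, or of $\GL_4$ if $p=2$. We show that in every partial desingularization of $X(S,V)$ there is a fixed locus of a diagonalizable group which, modulo a torus, is proper and birational over $\A^1\times V$. Such a fixed locus is automatically smooth, and Bergh's destackification \cite{Ber} turns it into a resolution of $V$. If $V$ has no smooth model, as happens over imperfect fields, we obtain an unconditional negative answer to the question of \cite{EM} (Example \ref{ex.imperfect}).

Two ideas behind the proof come from elsewhere. Following a fixed point of an abelian group through birational maps is the method of Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY}. The fact that blowups need not remove an isolated fixed point of a cyclic group on a surface is the reason why destackification uses root stacks; see \cite{Ber}.

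Section \ref{sec.reduction} supplies the ingredient needed for the implication from (2) to (1). In Section \ref{sec.kirwan} we return to Kirwan's original formulation, with a projective variety and smooth centers. There a short argument shows that the case of $\SL_2$, or of $\SL_3$ if $p=2$, already implies resolution.

\section{Good quotients and partial desingularizations}

\subsection{Standing assumptions}
We work over a field $k$ of characteristic $p>0$. It is algebraically closed, except in Section \ref{sec.construction}, where we only assume that it contains $\overline{\FF}_p$. A variety is an integral separated $k$-scheme of finite type. Reductive groups are smooth and connected. Stabilizers and fixed loci are understood scheme-theoretically. A \emph{resolution} of a variety is a proper birational morphism to it from a smooth variety.

\subsection{Good quotients}\label{subsec.quotients}
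Let $G$ be reductive. An invariant morphism of varieties $q\colon X\to M$ is a \emph{good quotient} \cite{Ses} if it is affine and $\cO_M=(q_*\cO_X)^G$. We write $M=X\git G$. A point is \emph{stable} if its orbit is closed and its stabilizer is finite. The stable points form an open set $X^s$, and a stable orbit is a whole fiber of $q$. We use the following standard facts \cite{MFK,KM}.

\smallskip
(Q1) If $X$ has an affine invariant morphism to a variety $Q$, then it has a good quotient, which is affine over $Q$.

\smallskip
(Q2) If $X$ has a good quotient and all stabilizers are finite, then the action is proper, and the stack $[X/G]$ is proper over the quotient. In this paper the phrase \emph{$G$ acts properly} always includes the existence of the good quotient, which we then denote by $X/G$.

\smallskip
(Q3) Suppose that $X$ has a good quotient $M$. Let $X_1\to X$ be an equivariant projective morphism with a linearized relatively ample line bundle $L$. The relative semi-stable locus $X_1^{ss}$ is the set of points at which some invariant section of a positive power of $L$, defined locally on $M$, does not vanish. It has a good quotient, projective over $M$, and all points over $X^s$ are stable in it. A smooth connected group fixing a semi-stable point acts trivially on the fiber of $L$ there.

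\smallskip
On a normal $G$-variety some power of every line bundle can be linearized. Hence if $G$ acts properly on $X$, it acts properly on every equivariant projective resolution of $X$, with quotient projective over $X/G$.

\begin{lemma}\label{lem.embed}
Let $W$ be a $G$-variety with finite stabilizers and an affine invariant morphism to a quasi-projective variety $Q$. There are a $G$-module $E$, a very ample line bundle $\mathcal A$ on $Q$, and an equivariant closed immersion $W\to\Tot(E\otimes\mathcal A)$ over $Q$. In each fiber its values are stable vectors of $E$.
\end{lemma}

\begin{proof}
Choose a coherent $G$-submodule which generates $\cO_W$ as an $\cO_Q$-algebra. Its twist by a suitable very ample $\mathcal A$ is generated by a finite-dimensional $G$-module $E^*$ of global sections. This gives the immersion. All orbits in $W$ have the same dimension, so they are closed.
\end{proof}

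\subsection{Partial desingularizations}

\begin{definition}
Let $X$ be a smooth $G$-variety with a good quotient $M$ and a stable point. A \emph{partial desingularization} of $X$ is an equivariant birational morphism $X'\to X$ such that $X'$ is a smooth variety, $G$ acts properly on $X'$, and $X'/G\to M$ is proper. It is \emph{projective} if $X'/G\to M$ is projective.
\end{definition}

The following three results will be used to study them.

\begin{theorem}[{\cite[Proposition A.8.10]{CGP}}]\label{thm.fixed}
If a linearly reductive group scheme acts on a smooth separated $k$-scheme, then its fixed locus is smooth.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{Abh}}]\label{thm.abh}
Let $R_0\subset R$ be two-dimensional regular local rings with the same fraction field, with $R$ dominating $R_0$. Then $R$ is obtained from $R_0$ by finitely many quadratic transforms.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Ber}}]\label{thm.bergh}
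Let $\mathcal X$ be a smooth stack of finite type over $k$ with finite inertia and diagonalizable stabilizers. There is a sequence of blowups and root constructions with smooth centers after which the coarse moduli space is smooth. The sequence is functorial for smooth stabilizer-preserving morphisms.
\end{theorem}

The induced morphism of coarse spaces is a projective resolution. By functoriality it is equivariant for any smooth algebraic group acting on $\mathcal X$.

\section{A smooth action associated to a divisor}\label{sec.construction}

In this section $k$ is any field containing $\overline{\FF}_p$.

\subsection{The construction}
Put $r=2$ if $p$ is odd and $r=3$ if $p=2$. Fix a prime $\ell\geq5$ different from $p$. Consider the groups
\[
T=\{t\in\GG_m^r : t_1\cdots t_r=1\}\ \subset\ D=\{t\in\GG_m^r : (t_1\cdots t_r)^\ell=1\},
\]
so that $T$ is a torus and $D/T=\mu_\ell$. Let $C=\ZZ/r$ permute the coordinates cyclically, and let $K=\alpha_p^r\subset U=\GG_a^r$. Inside the group of affine transformations of $\A^r$ we have
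\[
H=K\rtimes(D\rtimes C)\ \subset\ \widehat H=U\rtimes(D\rtimes C).
\]
We regard both as subgroups of $G_1=\GL_{r+1}$. The smooth variety $G_1/H$ is affine, because it has a finite cover by the affine variety $G_1/T$.

Let $S$ be a smooth variety and $V\subset S$ a prime divisor. Let $f$ be the canonical section of $\cL=\cO_S(V)$. Set
\[
Y=\A^1\times\Tot(\cL^{\oplus r}),
\]
with coordinate $\tau$ on $\A^1$ and fiber coordinates $x_1,\dots,x_r$. The group $H$ acts on $Y$ over $S$ as follows. The group $D$ scales the $x_i$. The group $C$ permutes them, and acts on $\tau$ by a faithful character. A point $a$ of $K$ acts by
\[
x_i\longmapsto x_i+a_if.
\]
Thus the Lie algebra of $K$ acts through the derivations $\partial_i=f\,\partial/\partial x_i$.

\begin{definition}
Let $X(S,V)=G_1\times^HY$.
\end{definition}

The morphism $X(S,V)\to G_1/H$ is a bundle with fiber $Y$ in the flat topology. Hence $X(S,V)$ is a smooth variety, affine over $S$. Put $J=x_1\cdots x_r$. The good quotient $M$ of $X(S,V)$ is the spectrum of $\cO_Y^H$ over $S$, with fiber coordinates $\tau^r$ and $J^{p\ell}$. The points with $J\neq0$ are stable.

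We also use the quotient
\[
N=Y\git T=\A^1\times\Tot(\cL^{\otimes r}),
\]
with fiber coordinates $\tau$ and $J$. It is finite over $M$. We identify $\A^1\times V$ with the subvariety $\{f=J=0\}$ of $N$.

\begin{remark}
The subvariety $\{x=0\}$ of $Y$ is not $K$-invariant. In the smooth chart $U\times^KY\cong Y\times\A^r$ of $[Y/H]$, the locus with the largest stabilizers has equations $x_i^p=f^pb_i$, where the $b_i$ are the coordinates on $\A^r$. So Kirwan's first center is singular over $V$.
\end{remark}

We can now state the main technical result. It is proved in Section \ref{subsec.proof}.

\begin{theorem}\label{thm.technical}
Let $X'\to X(S,V)$ be a partial desingularization, and let $Z\subset X'$ be the inverse image of the fiber $Y$. There are a finite subgroup scheme $A\subset D$ and a connected component $F$ of $Z^A$ such that
\begin{enumerate}
\item[(i)] $F$ is smooth and invariant under $D\rtimes C$;
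\item[(ii)] the morphism $F/T\to N$ is proper and birational onto $\A^1\times V$.
\end{enumerate}
\end{theorem}

\subsection{An action with no partial desingularization}

\begin{example}\label{ex.imperfect}
Suppose that $a\in k$ is not a $p$-th power, for instance $k=\overline{\FF}_p(a)$. Let $S=\Spec k[s]$ and $V=\{s^p=a\}$. Then \emph{the smooth affine $G_1$-variety $X(S,V)$ has no partial desingularization.} Indeed, the function field of the variety $F$ of Theorem \ref{thm.technical} would contain $a^{1/p}$, and this is impossible for a variety smooth over $k$.

Regarding $a$ as a parameter, we get a smooth family of $G_1$-varieties over the affine line over $\overline{\FF}_p$. It has no simultaneous partial desingularization over any dense open subset of the base.
\end{example}

\subsection{The variety $Z$}
For the rest of this section we fix a partial desingularization $X'\to X(S,V)$. We have $X'=G_1\times^HZ$. Since $H$ is not reduced, $Z$ need not be smooth.

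\begin{lemma}\label{lem.Z}
The scheme $Z$ is a variety, birational to $Y$. The torus $T$ acts properly on it, and $Z/T\to N$ is proper and birational.
\end{lemma}

\begin{proof}
The largest open set over which $X'\to X(S,V)$ is an isomorphism is invariant, so it has the form $G_1\times^HY^\circ$. As $G_1\times Z\to X'$ is flat, $Y^\circ$ is schematically dense in $Z$. This proves the first assertion.

The variety $Z$ is affine over $X'/G_1$ and has finite $T$-stabilizers, so $T$ acts properly. Over $X'/G_1$ the $H$-invariant functions on $Z$ are the functions on $X'/G_1$. The $p$-th power of a $T$-invariant function is invariant under $K\rtimes T$, and $H/(K\rtimes T)$ is a finite group. Hence $Z/T$ is finite over $X'/G_1$. It is therefore proper over $M$, and so over $N$. Its function field is $k(Y)^T=k(N)$.
\end{proof}

\begin{lemma}\label{lem.smooth}
{\rm(i)} The variety $Z$ is smooth at every point where all the vector fields $\partial_i$ vanish.

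{\rm(ii)} Let $A\subset D$ be a subgroup scheme on which each character $t_i^p$ is non-trivial. Then $Z^A$ is smooth.
\end{lemma}

\begin{proof}
Let $P$ be the fiber of $X'\to G_1/\widehat H$ over the base point. The group $\widehat H$ is smooth, so $G_1\times P\to X'$ is smooth, and hence $P$ is smooth. There is an $\widehat H$-equivariant morphism
\[
\phi\colon P\longrightarrow\widehat H/H=U/K=\Spec k[a_1^p,\dots,a_r^p]
\]
with $Z=\phi^{-1}(0)$.

(i) Let $z$ be a geometric point of $Z$ at which the $\partial_i$ vanish. Its stabilizer in $K$ has the same Lie algebra as $K$, so it equals $K$, which has height one. The orbit map $U\to P$ of $z$ therefore descends to a section of $\phi$ through $z$. Thus $d\phi_z$ is surjective, and $\phi$ is smooth at $z$.

(ii) The fixed locus of $A$ in $U/K$ is the reduced point $0$. Hence $Z^A=P^A$, which is smooth by Theorem \ref{thm.fixed}.
\end{proof}

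\subsection{A valuation}
Trivialize $\cL$ near the generic point of $V$, so that $f$, $x_i$ and $J$ become functions. Let $R_0$ be the local ring of $N$ at the generic point of $\A^1\times V$. It is regular, with parameters $f,J$ and residue field $\kappa=k(V)(\tau)$.

For an irrational number $\theta>1$ define a valuation $\nu$ of $k(N)$ by
\[
\nu\Big(\sum_jg_jJ^j\Big)=\min_j\big(\theta\,\ord_{\A^1\times V}(g_j)+j\big),\qquad g_j\in k(S)(\tau).
\]
It dominates $R_0$ and is invariant under $D\rtimes C$. As $\theta$ is irrational, its residue field is $\kappa$. Note that $D$ acts trivially on $\kappa$. We also have
\begin{equation}\label{eq.logder}
\nu(J\,\partial h/\partial J)\geq\nu(h)\qquad\text{for } h\in k(N).
\end{equation}
This is clear for polynomials in $J$, and follows in general from the quotient rule.

Let $R_0\subset R_1\subset R_2\subset\cdots$ be the quadratic transforms along $\nu$. The group $\mu_\ell=D/T$ acts on each of them.

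\begin{lemma}\label{lem.theta}
One can choose $\theta$ so that for every $n\geq1$ the group $\mu_\ell$ fixes no non-zero vector in the cotangent space of $R_n$.
\end{lemma}

\begin{proof}
The ring $R_n$ has parameters $(y_n,z_n)$ which are Laurent monomials in $f$ and $J$. We have $(y_1,z_1)=(f/J,J)$. The successor of $(y,z)$ is $(y/z,z)$ if $\nu(y)>\nu(z)$, and $(y,z/y)$ otherwise. The lengths of the runs of equal moves are the partial quotients of $\theta$. So any sequence of moves in which both kinds occur infinitely often, and which begins with the first kind, arises from an irrational $\theta>1$.

Let $(a,b)\in\FF_\ell^2$ be the exponents of $J$ in $y$ and $z$; these are the weights of $\mu_\ell$. Call the pair good if $a$, $b$ and $a-b$ are non-zero. For $n=1$ we have the good pair $(-1,1)$. The successors $(a-b,b)$ and $(a,b-a)$ of a good pair both fail to be good only if $a=2b$ and $b=2a$. This would give $3a=0$, contrary to $\ell\geq5$. So there is an infinite sequence of moves through good pairs. Both kinds of move occur infinitely often in it, because $\ell$ equal moves in a row produce a zero entry.
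\end{proof}

We fix such a $\theta$. By Lemma \ref{lem.Z} the valuation $\nu$ has a unique center $c$ on $Z/T$. Let $R$ be its local ring. Then $R$ dominates $R_0$ and has residue field $\kappa$, so $\dim R=2$. Write
\[
Z\times_{Z/T}\Spec R=\Spec B.
\]
The ring $B$ is a noetherian subring of $k(Y)$ which contains the $x_i$. It is preserved by $D\rtimes C$ and by the derivations $\partial_i$, and $B^T=R$. In particular it is graded by the character group $\widehat D$. The torsion subgroup of $\widehat D$ is $\ZZ\deg J\cong\ZZ/\ell$, and $R$ is the sum of the graded pieces of torsion degree.

The degree zero part $R^{\mu_\ell}$ of $B$ is local. Hence the homogeneous non-units generate a proper ideal $\p$, the unique maximal homogeneous ideal of $B$. Let $\Lambda\subset\widehat D$ be the group of degrees of homogeneous units. Let $A\subset D$ be the subgroup scheme with character group $\widehat D/\Lambda$. Both $\p$ and $\Lambda$ are $C$-invariant.

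\begin{lemma}\label{lem.graded}
The group $A$ is finite, and $p\deg x_i\notin\Lambda$ for every $i$. The ideal $\p$ is prime of height two.
\end{lemma}

\begin{proof}
The group $A$ acts trivially on $B/\p$, so it is finite. Since $\mu_\ell$ acts trivially on the residue field of $R$, a homogeneous unit of $R$ has degree zero. Thus $\Lambda$ is torsion free, of rank $r-1$. If it contained one of the degrees $p\deg x_i$, then by $C$-invariance it would contain their sum $p\deg J$, which is a non-zero torsion element.

Every non-zero homogeneous element of $B/\p$ is a unit, and the degree zero part is $\kappa$. So $B/\p$ is a Laurent polynomial ring over $\kappa$ in $r-1$ variables. Its transcendence degree over $k$ is $\dim S+r-1=\dim Z-2$.
\end{proof}

\begin{lemma}\label{lem.regular}
The local ring $B_\p$ is regular.
\end{lemma}

\begin{proof}
A non-zero homogeneous element of $k(Y)$ has the form $g=x^mh$ with $m\in\ZZ^r$ and $h\in k(N)$. Put
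\[
\nu(g)=\frac{m_1+\cdots+m_r}{r}+\nu(h).
\]
This is well defined because $\nu(J)=1$. It is $C$-invariant and additive on products.

If $e\in B$ is a homogeneous unit, then the product of its $C$-conjugates is $T$-invariant, and so is a unit of $R$. Hence $\nu(e)=0$. If $g\in B$ is homogeneous, then $g^n/e\in R$ for some $n>0$ and some homogeneous unit $e$, because $\Lambda$ has finite index. Hence $\nu(g)\geq0$.

For homogeneous $g=x^mh\in B$ the element
\[
\partial_ig=\frac{f}{x_i}\Big(m_i+\frac{J}{h}\frac{\partial h}{\partial J}\Big)\,g
\]
is again homogeneous. By \eqref{eq.logder} it is either zero or has value at least $\theta-1/r>0$. So it is not a unit. Therefore $\partial_i(B)\subset\p$ for all $i$, and Lemma \ref{lem.smooth}(i) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm.technical}}\label{subsec.proof}
Every graded $B/\p$-module is free, and $\p/\p^2$ has rank two by Lemma \ref{lem.regular}. By the graded form of Nakayama's lemma, $\p=(u,w)$ with $u$ and $w$ homogeneous. They are regular parameters of $B_\p$.

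\begin{lemma}\label{lem.key}
Neither $\deg u$ nor $\deg w$ lies in $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\deg w\in\Lambda$. After multiplying by a unit we may assume that $\deg w=0$.

The maximal homogeneous ideal of $B/(w)$ is generated by $u$. By Krull's intersection theorem, each non-zero homogeneous element of $B/(w)$ is a power of $u$ times a homogeneous unit. The same holds with $u$ and $w$ interchanged.

\emph{Step I: $R$ is regular, with $w$ as a parameter.} Let $m$ be the least positive integer such that $u'=eu^m$ lies in $R$ for some homogeneous unit $e$. Let $g$ be a homogeneous element of the maximal ideal of $R$. Modulo $w$ it is either zero or of the form $e'u^j$, with $e'$ a homogeneous unit and $j\geq1$. In the second case $e'u^j$ has the same degree as $g$, so $j\geq m$. Thus $g\in(u',w)B$. As $R$ is a direct summand of $B$, we get $g\in(u',w)R$. So $u'$ and $w$ generate the maximal ideal of the two-dimensional ring $R$.

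\emph{Step II: $w\in(f,J)$.} By Theorem \ref{thm.abh}, and because $\nu$ dominates $R$, we have $R=R_n$ for some $n$. The parameter $w$ is $\mu_\ell$-invariant, so $n=0$ by Lemma \ref{lem.theta}. Hence $w\in(f,J)R_0$.

\emph{Step III: $u$ divides $f$ and $J$ in $B_\p$.} Every non-zero homogeneous element of $B/(u)$ is a homogeneous unit times a power of $w$, so its degree lies in $\Lambda$. By Lemma \ref{lem.graded}, $\deg x_j\notin\Lambda$. Thus $x_j=uy_j$ with $y_j\in B$, and in particular $u$ divides $J$. Moreover $\partial_ix_j\equiv y_j\,\partial_iu$ modulo $u$. Taking determinants over $1\leq i,j\leq2$ gives
\[
f^2=\det(\partial_ix_j)\equiv\det(y_j\,\partial_iu)=0\pmod u.
\]
The ideal $uB_\p$ is prime, so it contains $f$.

Steps II and III give $w\in uB_\p$. This is impossible, since $u$ and $w$ are regular parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.technical}]
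Let $F\subset Z$ be the closure of the point $\p$. It is invariant under $D\rtimes C$. The ideal of the $A$-fixed locus in $B$ is generated by the homogeneous elements whose degree is not in $\Lambda$. It is contained in $\p$, and it contains $u$ and $w$ by Lemma \ref{lem.key}. So it equals $\p$, and $F$ is an irreducible component of $Z^A$.

By Lemmas \ref{lem.graded} and \ref{lem.smooth}(ii), the scheme $Z^A$ is smooth. Hence $F$ is a connected component of it, and is smooth.

Since $T$ is linearly reductive, $F/T$ is a closed subvariety of $Z/T$, namely the closure of $c$. It is proper over $N$ by Lemma \ref{lem.Z}. Its generic point maps to that of $\A^1\times V$, and both have residue field $\kappa$.
\end{proof}

\section{Proper actions on singular models}\label{sec.reduction}

From now on $k$ is algebraically closed. In order to apply equivariant resolution, we need to know that infinite stabilizers can be removed when smoothness is not required. For linearly reductive stabilizers \cite{ER} does this canonically. A non-canonical statement is enough for us. The use of the flag variety in the next lemma goes back to Seshadri \cite{Ses}.

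\begin{lemma}\label{lem.cover}
Let $X$ be a $G$-variety with a quasi-projective good quotient $M$ and a stable point. There are a projective birational morphism $M'\to M$, a variety $\widetilde X$ on which $G$ acts properly, and a dominant generically finite equivariant morphism $\widetilde X\to X$, such that $\widetilde X/G\to M$ factors through a finite morphism to $M'$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the flag variety of $G$ and $T_G$ a maximal torus. Only finitely many non-trivial tori occur as reduced identity components of $T_G$-stabilizers on $X\times\mathcal B$. Choose a regular dominant weight $\chi$ none of whose Weyl conjugates is trivial on any of these tori. Use it to linearize $X\times\mathcal B\to X$.

Suppose that some semi-stable point has infinite stabilizer. Then so does some point whose orbit is closed in the semi-stable locus. That orbit is affine, so the reduced identity component of the stabilizer is reductive \cite{Ric}. After translation, the point is therefore fixed by one of our tori. This torus acts on the fiber of the line bundle by a Weyl conjugate of $\chi^{\pm1}$, contradicting (Q3).

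So $G$ acts properly on $(X\times\mathcal B)^{ss}$, and the quotient $Q_0$ is projective and surjective over $M$. Take the closure in $Q_0$ of a closed point of the generic fiber. By flattening \cite{RG}, there is a blowup $M'\to M$ over which its strict transform $Q\subset Q_0\times_MM'$ is finite. Let $\widetilde X$ be a reduced component of the inverse image of $Q$ in $(X\times\mathcal B)^{ss}\times_MM'$ which dominates $Q$. Then $\widetilde X/G$ is finite over $Q$. The general fiber of $X\to M$ is an orbit of dimension $\dim G$, so $\widetilde X\to X$ is dominant and generically finite.
\end{proof}

\begin{proposition}\label{prop.reduction}
Let $X$ be a $G$-variety with a quasi-projective good quotient $M$ and a stable point. There is an equivariant birational morphism $W\to X$ such that $G$ acts properly on the variety $W$ and $W/G\to M$ is projective.
\end{proposition}

\begin{proof}
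Let $d$ be the largest dimension of a stabilizer on $X$, and suppose that $d>0$. By induction it suffices to find an equivariant birational morphism to $X$ from a variety on which $d$ is smaller, and which has a stable point and a good quotient projective over $M$.

Take $\widetilde X\to X$ as in Lemma \ref{lem.cover}, of degree $n$. Take an immersion $\iota\colon\widetilde X\to\Tot(E\otimes\mathcal A)$ over $M'$ as in Lemma \ref{lem.embed}. For $v=(v_1,\dots,v_n)\in E^n$ let $e_j(v)\in\Sym^jE$ be the elementary symmetric functions, and put
\[
\sigma(v)=\big(e_j(v)^{n!/j}\big)_{1\leq j\leq n}\ \in\ E'=(\Sym^{n!}E)^{\oplus n}.
\]
The map $\sigma$ is equivariant, symmetric and homogeneous. It has finite fibers and vanishes only at $0$.

The fiber of $\widetilde X$ over a general $x\in X$ is a cycle $p_1+\cdots+p_n$ lying over a single point of $M'$. So
\[
x\longmapsto[\sigma(\iota(p_1),\dots,\iota(p_n))]
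\]
defines an equivariant rational map $X\dashrightarrow\Pro(E')$; the $e_j$ are coefficients of characteristic polynomials for $k(\widetilde X)/k(X)$. Let $X_1\subset X\times\Pro(E')$ be the closure of its graph. By (Q3) it remains to show that no point of $X_1^{ss}$ has a stabilizer of dimension $d$.

Suppose that $(x,[\xi])$ is such a point, and let $\Gamma$ be the reduced identity component of its stabilizer. By (Q3), $\Gamma$ fixes the vector $\xi$. Choose an arc $\Spec k[[t]]\to X_1$ centered at this point whose generic point lies in the open set used above, and let $x(t)$ be its image in $X$. After a finite extension of $k((t))$, the fiber over $x(t)$ consists of points $p_i\in\widetilde X(k((t)))$. The stack $[\widetilde X/G]$ is proper over $M$. So after a further extension
\[
p_i=g_ip_i',\qquad g_i\in G(k((t))),\quad p_i'\in\widetilde X(k[[t]]).
\]
The $p_i'$ lie over a single arc of $M'$, along which we trivialize $\mathcal A$. Put $v_i'=\iota(p_i')$ and $v_i=g_iv_i'$. Let $m$ be the least integer such that all $t^mv_i$ are regular, and let $\bar v_i$ be their values at $t=0$. Then $\sigma(\bar v_1,\dots,\bar v_n)$ is a non-zero multiple of $\xi$. As $\sigma$ has finite fibers, $\Gamma$ fixes each $\bar v_i$. Fix an index $i$ with $\bar v_i\neq0$.

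\emph{Case I: $m\leq0$.} Then $v_i$ is regular, and $v_i(0)$ has the same invariants as the stable vector $v_i'(0)$. So $v_i(0)$ is stable. In particular it is non-zero, whence $m=0$ and $\bar v_i=v_i(0)$. But $\Gamma$ cannot fix a stable vector.

\emph{Case II: $m>0$.} We argue as in the proof of the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}. By Iwahori's theorem $g_i=h_1\lambda(t)h_2$, with $h_1,h_2\in G(k[[t]])$ and $\lambda$ a one-parameter subgroup. Translating the arc by $h_1^{-1}$ and $p_i'$ by $h_2$, we may assume that $g_i=\lambda(t)$. Embed the inverse image of an affine neighborhood of the image of $x$ in $M$ as a closed subvariety of a $G$-module. Since $\lambda(t)^{-1}x(t)$ is regular, $x$ has only $\lambda$-weights $\leq0$. Since $\lambda(t)^{-1}v_i$ is regular, $\bar v_i$ has only weights $\leq-m$. Hence
\[
\lim_{s\to\infty}\lambda(s)\cdot(x,\bar v_i)=(x_0,0)
\]
exists in $X\times E$, and lies on the boundary of the orbit of $(x,\bar v_i)$. That orbit has stabilizer of dimension $d$, so the stabilizer of $x_0$ has dimension greater than $d$. This contradicts the definition of $d$.
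\end{proof}

\section{Relation with resolution of singularities}

We first extract a resolution from Theorem \ref{thm.technical}. A group acting on $S$ and preserving $V$ acts on $\cL$ and fixes $f$. So it acts on $X(S,V)$, commuting with $G_1$.

\begin{proposition}\label{prop.divisor}
If $X(S,V)$ has a partial desingularization $X'$, then $V$ has a resolution. The resolution is projective if $X'/G_1$ is quasi-projective. If a reductive group $G$ acts on $(S,V)$, and the action lifts to $X'$ and commutes there with $G_1$, then the resolution is $G$-equivariant.
\end{proposition}

\begin{proof}
Let $F$ be given by Theorem \ref{thm.technical}. It is a connected component of $Z^A$, so it is $G$-invariant. The stack $[F/T]$ is smooth and separated, with finite diagonalizable stabilizers, and $C\times G$ acts on it. Theorem \ref{thm.bergh} gives a $(C\times G)$-equivariant projective resolution $F'\to F/T$. The composite
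\[
F'\longrightarrow\A^1\times V
\]
is an equivariant resolution.

The local ring of $\A^1\times V$ at the generic point of $\{0\}\times V$ is a discrete valuation ring, so the resolution is an isomorphism there. Let $V'\subset F'$ be the strict transform of this divisor. It is $G$-invariant, and it is proper and birational over $V$. It is also an irreducible component of the fixed locus of $C$. As the order of $C$ is prime to $p$, Theorem \ref{thm.fixed} shows that $V'$ is smooth.

Finally, $F/T$ is finite over $X'/G_1$. If the latter is quasi-projective, then so is $V'$.
\end{proof}

\begin{corollary}
For every projective variety $W$ there is a smooth $G_1$-variety, with a good quotient and a stable point, which has a partial desingularization only if $W$ has a resolution of singularities.
\end{corollary}

\begin{proof}
A general projection is a finite birational morphism from $W$ onto a hypersurface $V$ in a projective space $S$. A resolution of $V$ factors through the normalization, and hence through $W$. Take $X(S,V)$.
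\end{proof}

We now prove the main result.

\begin{theorem}\label{thm.main}
Let $k$ be an algebraically closed field of characteristic $p$. The following are equivalent.
\begin{enumerate}
\item For every reductive group $G$, every smooth $G$-variety with a quasi-projective good quotient and a stable point has a projective partial desingularization.
\item For every reductive group $G$, every variety on which $G$ acts properly with quasi-projective quotient has an equivariant projective resolution.
\end{enumerate}
In particular, {\rm(1)} implies that every variety over $k$ has a resolution of singularities.
\end{theorem}

\begin{proof}
Assume (2). An equivariant projective resolution of the variety $W$ of Proposition \ref{prop.reduction} is a projective partial desingularization. This gives (1). The last assertion follows from (2) for the trivial group, together with Chow's lemma.

Now assume (1), and let $G$ act properly on $W$ with quasi-projective quotient.

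\emph{Step I: divisors.} Suppose that $W$ is an invariant prime divisor in a smooth variety $S$ on which $G$ acts properly with quasi-projective quotient. The variety $X=X(S,W)$ is affine over $S/G$. So it has a quasi-projective good quotient by $G_1\times G$, namely $M/G$, where $M=X\git G_1$. The points with $J\neq0$ are stable. Let $X'\to X$ be a projective partial desingularization for $G_1\times G$.

By (Q1) and (Q2), $G_1$ acts properly on $X'$ with quasi-projective quotient, and $G$ acts properly on $X'/G_1$ and on $M$. The stacks $[(X'/G_1)/G]$ and $[M/G]$ are both proper over $M/G$, so $X'/G_1\to M$ is proper. Thus $X'$ is a $G$-equivariant partial desingularization for $G_1$. Proposition \ref{prop.divisor} gives an equivariant projective resolution of $W$.

\emph{Step II: trivial generic stabilizer.} Apply Lemma \ref{lem.embed} with $Q=W/G$, and use $\mathcal A$ to embed $Q$ in $\Pro^n$. Then $W$ is locally closed in the stable locus of $\Tot(E\otimes\cO_{\Pro^n}(1))$. So it is closed in a smooth variety $S$ on which $G$ acts properly with quasi-projective quotient.

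Near the generic point of $W$ the morphism $S\to S/G$ is a $G$-torsor, so $S/G$ is smooth at the image of that point. A regular system of parameters there defines invariant subvarieties
\[
S=S_0\supset S_1\supset\cdots\supset S_c=W,
\]
where $S_{j+1}$ is a divisor in $S_j$ at whose generic point $S_j$ is smooth. Suppose that $S_j'\to S_j$ is an equivariant projective resolution. The strict transform of $S_{j+1}$ is an invariant prime divisor in $S_j'$, projective and birational over $S_{j+1}$. Step I resolves it. By induction on $j$ we obtain an equivariant projective resolution of $W$.

\emph{Step III: the general case.} The stack $\cW=[W/G]$ has finite diagonal. By \cite[Theorem 2.7]{EHKV} there is a finite surjective morphism $Q\to\cW$ from an integral scheme. The inertia stack $I\to\cW$ is also finite. Replace $\cW$ by the blowup of the product of the first non-zero Fitting ideals of $\cO_Q$ and $\cO_I$, and replace $Q$ by its strict transform. Then $Q\to\cW$ is finite and flat, and so is the schematic closure $I_0$ of the generic fiber of the inertia stack \cite[5.4]{RG}. By flatness $I_0$ is a subgroup of the inertia stack.

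Rigidification along $I_0$ \cite[Theorem A.1]{AOV} gives a gerbe $\cW\to\overline{\cW}$, which is a smooth morphism. The stack $\overline{\cW}$ has finite diagonal, trivial generic stabilizer, and the same coarse space as $\cW$. It has the finite flat cover $Q$, so $\overline{\cW}=[\overline W/\GL_n]$ for an algebraic space $\overline W$ \cite[Theorem 2.8]{EHKV}. This space has a finite cover by a $\GL_n$-torsor over $Q$, so by Chevalley's theorem it is affine over the coarse space. Thus $\overline W$ is a variety to which Step II applies.

Let $\overline W'\to\overline W$ be an equivariant projective resolution. The morphism $W\to\overline{\cW}$ is smooth. Hence
\[
W\times_{\overline{\cW}}[\overline W'/\GL_n]\longrightarrow W
\]
is a $G$-equivariant projective resolution.
\end{proof}

\begin{remark}
The generic stabilizer of $X(S,V)$ is the finite diagonalizable group $\mu_p^{r-1}$. If, like Kirwan, one asks for an isomorphism over the stable locus, then generically free actions already give (1). Indeed, given $X$, choose a $G$-module $E$ on which $G\times\mu_\ell$ acts generically freely, with $\mu_\ell$ acting by scalars. Take such a partial desingularization of $X\times E$, after inducing to $G\times\GG_m$ to have a connected group. The closure of $X^s\times\{0\}$ is a component of the $\mu_\ell$-fixed locus. It is therefore smooth, and it is a partial desingularization of $X$.
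\end{remark}

\section{Blowups with smooth centers}\label{sec.kirwan}

Kirwan's theorem concerns a smooth projective variety with stable points. It provides a sequence of blowups along smooth invariant subvarieties, after which stability and semi-stability agree for some ample linearization. In this stronger form a resolution must occur among the centers themselves. The example below rests on the fact that groups which are not linearly reductive can have singular fixed loci \cite{FN}.

Put $n=2$ if $p$ is odd and $n=3$ if $p=2$, and let $G=\SL_n$. Let $E$ be the space of forms of degree $n(p-1)$ in $z_1,\dots,z_n$. Let $\epsilon\colon E\to k$ be the coefficient of $(z_1\cdots z_n)^{p-1}$. For plane cubics in characteristic $2$ this is the Hasse invariant.

\begin{lemma}\label{lem.hasse}
The linear form $\epsilon$ is invariant. The only submodules of $E$ are $0$, $\ker\epsilon$ and $E$.
\end{lemma}

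\begin{proof}
The kernel of $\epsilon$ is a graded piece of the invariant ideal $(z_1^p,\dots,z_n^p)$, and $G$ has no non-trivial characters. So $\epsilon$ is invariant. The kernel is the tensor product of the Frobenius twist of the standard module with $\Sym^{p-2}k^2$ if $p$ is odd, and with $k^3$ if $p=2$. It is simple by Steinberg's tensor product theorem. Any further submodule would be a line of invariant forms, and there is none.
\end{proof}

\begin{example}\label{ex.hasse}
Let $V$ be a prime divisor in a smooth projective variety $S$, and let $f$ be the canonical section of $\cL=\cO_S(V)$. In the bundle of lines $\Pro((E\otimes\cL)\oplus\cO_S)$ consider the projective subbundle
\[
X=\{[\Phi:t] : \epsilon(\Phi)=tf\}.
\]
This is a smooth projective $G$-variety. It has stable points, since a form of degree at least $3$ which defines a smooth hypersurface is stable \cite[Proposition 4.2]{MFK}. The locus $\Phi=0$ in $X$ is a copy of $V$, fixed pointwise by $G$. At a smooth point of $V$ its normal space in $X$ is isomorphic to $E$ as a $G$-module.
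\end{example}

\begin{theorem}
Let $X$ be as in Example \ref{ex.hasse}. Let $X_m\to\cdots\to X_0=X$ be a sequence of blowups along smooth invariant subvarieties. If every semi-stable point of $X_m$ is stable for some ample linearization, then one of the centers is a resolution of $V$.
\end{theorem}

\begin{proof}
We may omit centers of codimension one. A fixed point of $G$ is semi-stable for every ample linearization and is never stable, so $X_m$ has no fixed point. Hence there is a first index $i$ such that the center $Z_i\subset X_i$ contains the strict transform $V_i$ of $V$.

Near a general point $x$ of $V_i$ the morphism $X_i\to X$ is an isomorphism. So $T_xZ_i/T_xV_i$ is a submodule of $E$ of codimension at least two. It is zero by Lemma \ref{lem.hasse}. Therefore $Z_i=V_i$, which is thus smooth, projective and birational over $V$.
\end{proof}

\end{document}
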